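\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SM}{\mathcal{S}^{>0}}
\newcommand{\SMU}{\mathcal{S}^{\geq 0}}
\newcommand{\IK}{\mathcal{I}(K)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lopt}{\lambda_{opt}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Optimal Fokker-Planck equations by periodicity]{Optimal non-symmetric Fokker-Planck equations: a short proof by periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
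Arnold and Signorello showed that a Fokker-Planck equation with linear drift can converge to a given Gaussian at the maximum exponential rate, with a multiplicative constant as close to 1 as desired, and with a drift matrix of size $\mathcal O(d^{3/2})$ in dimension $d$. We give a short, self-contained proof of their theorem, with the same constants.

Our drift is built from a block triangular matrix whose eigenvalues are equally spaced on a vertical line. Up to the exponential factor, its flow is periodic, and the multiplicative constant is close to 1 because the period is short. No Lyapunov matrix or modified norm is needed. As a complement we show that the order $d^{3/2}$ cannot be improved.
\end{abstract}

\maketitle

\noindent
{\tiny KEYWORDS: Fokker-Planck equation, optimal decay, hypocoercivity, triangular model}\\
{\tiny MSC 2020: 35Q84, 35B40, 15A18}

\section{Introduction}\label{sec:intro}

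A centered Gaussian on $\R^d$, $d\ge2$, with covariance matrix $K$ is the steady state of many Fokker-Planck (FP) equations with linear drift, and they approach it at very different speeds. Finding the fastest one is a model problem for the design of Markov chain Monte Carlo samplers. The standard symmetric equation
\[
 \partial_t f_t=\dv_x(\nabla_x f_t+K^{-1}xf_t)
\]
converges at a rate equal to the smallest eigenvalue of $K^{-1}$. A non-symmetric drift can raise the rate to the mean of these eigenvalues \cite{HHS,LNP}. If the diffusion matrix may also vary, with trace at most $d$, one can reach the largest eigenvalue $\lopt$ \cite{GM}. Arnold and Signorello \cite{AS} proved that, for every $c>1$, this can be done with a decay estimate of the form $ce^{-\lopt t}$, and they bounded the required drift matrix. Our goal is a simpler proof of their theorem.

The proofs in \cite{LNP,GM,AS} share one mechanism: The drift is constructed together with a modified norm in which the decay is purely exponential, and $c$ measures how far this norm is from the Euclidean one. We use the following observation instead. Suppose that a linear flow never increases the norm and equals $\pm e^{-T}$ times the identity at some time $T>0$. Then its norm is at most $e^{T}e^{-t}$ for all $t\ge0$. The first hypothesis concerns only the symmetric part of the generator, and the second one can be ensured through its eigenvalues. In a block triangular matrix, both can be prescribed by inspection.

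\medskip
{\bf Notation:} $\M$ stands for the real $d\times d$ matrices, and $\SM$, $\SMU$ for the symmetric ones that are positive definite or semi-definite. For $A\in\M$ we write $A_s:=\frac12(A+A^T)$ for its symmetric part, $\sigma(A)$ for its spectrum, $\|A\|$ for its spectral norm, and $\|A\|_\F$ for its Frobenius norm. Moreover, $\kappa(K):=\|K\|\,\|K^{-1}\|$, $|\cdot|$ is the Euclidean norm, and $\one:=(1,\dots,1)^T\in\R^d$.
\medskip

Several ingredients come from the literature. The rank-one diffusion matrix, and the coordinates in which it equals $\one\one^T$, are from \cite{GM}. Our matrix is a real, finite dimensional instance of Liv\v sic's triangular model for dissipative operators \cite{Li}; see also \cite{AT}. For $d=2$ the periodicity is automatic, and it is visible in \cite[\S4]{GM} and \cite[\S4.2]{AS}. The reduction of the FP-equation to an ODE is also known \cite{CG,ASS}, but we include a short proof. Our contribution is to impose periodicity in every dimension and to derive both parts of the theorem from it.

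In \S\ref{sec2} we state the problem and reduce it to an ODE. The theorem is proved in \S\ref{sec3}. In \S\ref{sec4}, which the proof does not use, we discuss the 2D case and a lower bound on the drift. We conclude in \S\ref{sec5}.

\section{The optimization problem and existing results}\label{sec2}

Fix $K\in\SM$ and set
\[
 f_\infty(x):=\frac{\exp(-\frac12x^TK^{-1}x)}{(2\pi)^{d/2}\sqrt{\det K}},\qquad
 \lopt:=\max\sigma(K^{-1}).
\]
For $(C,D)\in\M\times\SMU$ we consider the FP-equation
\begin{equation}\label{eq:FP}
 \partial_tf_t=-L_{C,D}f_t:=\dv_x(D\nabla_xf_t+Cxf_t),\qquad x\in\R^d,\ t>0.
\end{equation}
The admissible coefficients form the set
\[
 \IK:=\{(C,D)\in\M\times\SMU:\ \tr D\le d,\ L_{C,D}f_\infty=0\}.
\]
We work in $\HH:=L^2(\R^d,f_\infty^{-1})$. The orthogonal complement $V_0^\perp$ of $V_0:=\R f_\infty$ consists of the functions with zero mass. If $L_{C,D}f_\infty=0$, then \eqref{eq:FP} is the forward equation of an Ornstein-Uhlenbeck process with invariant density $f_\infty$. So its solution operator $e^{-L_{C,D}t}$ conserves mass and, by Jensen's inequality, is bounded on $\HH$. This standard well-posedness is the only fact about \eqref{eq:FP} that we take for granted.

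We are interested in estimates of the form
\begin{equation}\label{eq:decay}
 \big\|e^{-L_{C,D}t}\big\|_{\mathcal B(V_0^\perp)}\le c\,e^{-\lambda t},\qquad t\ge0,
\end{equation}
for the operator norm on $V_0^\perp$, with $(C,D)\in\IK$. Clearly $c\ge1$, and the largest possible rate is $\lambda=\lopt$ (see \cite{GM}, or \S\ref{sec4.2} below). This leaves two questions:
\begin{enumerate}[(Q1)]
\item For $\lambda=\lopt$, can every constant $c>1$ be attained?
\item If so, how large a drift matrix does this take?
\end{enumerate}
Both were answered in \cite[Theorem 3.1]{AS}. That proof relies on the main result of \cite{ASS}, which identifies the norm in \eqref{eq:decay} with the norm of a matrix exponential. Only one inequality is needed, and it can be obtained by following translates of $f_\infty$. The argument below is the usual description of second quantization by exponential vectors, cf.\ \cite{CG,Pa}.

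\begin{lemma}\label{lem:ODE}
Let $\wC\in\M$ satisfy $\wC_s\ge0$, and set
\begin{equation}\label{eq:CD}
 C:=K^{1/2}\wC K^{-1/2},\qquad D:=K^{1/2}\wC_sK^{1/2}.
\end{equation}
Then $L_{C,D}f_\infty=0$, and
\begin{equation}\label{eq:PDEODE}
 \big\|e^{-L_{C,D}t}\big\|_{\mathcal B(V_0^\perp)}\le\big\|e^{-\wC t}\big\|,\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Write $L:=L_{C,D}$. Since $xf_\infty=-K\nabla f_\infty$ and $CK-D$ is anti-symmetric, we have $Lf_\infty=\dv\big((CK-D)\nabla f_\infty\big)=0$.

Hence the translates $g_a(x):=f_\infty(x-K^{1/2}a)$, $a\in\R^d$, satisfy $-Lg_a=(CK^{1/2}a)\cdot\nabla g_a$. So $g_{a(t)}$ solves \eqref{eq:FP} whenever $\dot a=-\wC a$. For $h_a:=g_a-f_\infty\in V_0^\perp$ this means
\[
 e^{-Lt}h_a=h_{Ma},\qquad M:=e^{-\wC t},
\]
and $\|M\|\le1$ because $\wC_s\ge0$.

From $g_ag_b/f_\infty=e^{a\cdot b}g_{a+b}$ we get $\langle h_a,h_b\rangle_\HH=e^{a\cdot b}-1$. We expand the exponential and write $(a\cdot b)^n=a^{\otimes n}\cdot b^{\otimes n}$ with Kronecker powers. For finite linear combinations this gives
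\[
 \Big\|\sum_j\beta_jh_{a_j}\Big\|_\HH^2=\sum_{n\ge1}\frac1{n!}\,\Big|\sum_j\beta_j\,a_j^{\otimes n}\Big|^2 .
\]
Replacing each $a_j$ by $Ma_j$ multiplies the $n$-th vector on the right by the matrix $M^{\otimes n}$, whose norm is $\|M\|^n\le\|M\|$. Thus $\|e^{-Lt}h\|_\HH\le\|M\|\,\|h\|_\HH$ for all $h$ in the span of the $h_a$.

This span is dense in $V_0^\perp$. Indeed, if $f\in V_0^\perp$ is orthogonal to it, then $f$ is orthogonal to every $g_a$. So the entire function $\xi\mapsto\int f(x)e^{\xi\cdot x}dx$ vanishes on $\R^d$, hence also on $i\R^d$, and $f=0$.
\end{proof}

\section{Main result}\label{sec3}

We now prove the theorem of Arnold and Signorello in its original form.

\begin{theorem}[Theorem 3.1, \cite{AS}]\label{theo:main}
Let $K\in\SM$ and $c>1$.
\begin{enumerate}
\item[(a)] There is a pair $(C_{opt},D_{opt})\in\IK$ with
\begin{equation}\label{eq:main}
 \big\|e^{-L_{C_{opt},D_{opt}}t}\big\|_{\mathcal B(V_0^\perp)}\le c\,e^{-\lopt t},\qquad t\ge0.
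\end{equation}
\item[(b)] The same pair satisfies
\begin{equation}\label{eq:Frob}
 \|C_{opt}\|_\F\le\lopt\Big[d+\sqrt{\kappa(K)}\,\frac{2\pi c^2}{\sqrt3\,(c^2-1)}\,\sqrt d\,(d-1)\Big],
 \quad \|D_{opt}\|_\F=d.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theo:main}(a)]
We write down a matrix with decay rate 1, estimate its flow, and then adapt it to $K$.

\smallskip
\textbf{Step 1 (the matrix).} Set
\[
 T:=\frac{d}{d-1}\,\ln c,\qquad \omega_j:=(d+1-2j)\,\frac{\pi}{T},\qquad \mu_j:=\sqrt{1+\omega_j^2},\qquad j=1,\dots,d.
\]
Let $A\in\M$ be block upper triangular, with the diagonal blocks
\[
 \begin{pmatrix}1&1+\mu_j\\ 1-\mu_j&1\end{pmatrix},\qquad j=1,\dots,\lfloor d/2\rfloor,
\]
followed by the $1\times1$ block $(1)$ if $d$ is odd, and with all entries above these blocks equal to 2. For $d=5$, e.g.,
\[
 A=\left(\begin{array}{cc|cc|c}
 1&1+\mu_1&2&2&2\\
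 1-\mu_1&1&2&2&2\\ \hline
 0&0&1&1+\mu_2&2\\
 0&0&1-\mu_2&1&2\\ \hline
 0&0&0&0&1
 \end{array}\right).
\]
Every entry of $A+A^T$ equals 2. The $j$-th $2\times2$ block has the eigenvalues $1\pm i\omega_j$, and $-\omega_j=\omega_{d+1-j}$. So $A$ has the $d$ distinct eigenvalues $1+i\omega_1,\dots,1+i\omega_d$ and is diagonalizable. Since $e^{-i\omega_jT}=(-1)^{d+1}$ for all $j$, we have
\begin{equation}\label{eq:key}
 A_s=\one\one^T,\qquad e^{-AT}=(-1)^{d+1}e^{-T}I_d .
\end{equation}

\smallskip
\textbf{Step 2 (its flow).} Let $\dot x=-Ax$ with $|x(0)|=1$, and set $\varphi(t):=t+\ln|x(t)|$. By \eqref{eq:key}, $\varphi$ is $T$-periodic with $\varphi(0)=\varphi(T)=0$, and
\[
 \varphi'=1-\frac{(\one\cdot x)^2}{|x|^2}\in[-(d-1),\,1].
\]
For $0\le t\le T$ it follows that
\[
 \varphi(t)\le\min\{t,\ (d-1)(T-t)\}\le\frac{d-1}{d}\,T=\ln c .
\]
By periodicity $\varphi\le\ln c$ for all times, i.e.
\begin{equation}\label{eq:Adecay}
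 \|e^{-At}\|\le c\,e^{-t},\qquad t\ge0.
\end{equation}

\smallskip
\textbf{Step 3 (adapting to $K$).} Choose a unit vector $v$ with $K^{-1}v=\lopt v$ and an orthogonal matrix $U$ with $U\one=\sqrt d\,v$. Let $(C_{opt},D_{opt})$ be the pair \eqref{eq:CD} for
\[
 \wC:=\lopt\,UAU^T .
\]
Then $\wC_s=\lopt\,d\,vv^T\ge0$, and $D_{opt}=d\,vv^T$ has trace $d$. By Lemma \ref{lem:ODE} the pair lies in $\IK$, and \eqref{eq:main} follows from \eqref{eq:PDEODE} and \eqref{eq:Adecay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(b)]
Clearly $\|d\,vv^T\|_\F=d$. As in \cite{AS} we separate the anti-symmetric part $J:=A-\one\one^T$:
\[
 \|C_{opt}\|_\F=\lopt\big\|d\,vv^T+K^{1/2}UJU^TK^{-1/2}\big\|_\F
 \le\lopt\big[d+\sqrt{\kappa(K)}\,\|J\|_\F\big].
\]
The off-diagonal entries of $J$ are $\pm\mu_j$ inside the $j$-th block and $\pm1$ elsewhere. With $\sum_{j=1}^d(d+1-2j)^2=(d^3-d)/3$ we obtain
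\[
 \|J\|_\F^2=d(d-1)+\sum_{j=1}^d\omega_j^2
 \le d(d-1)+\frac{\pi^2d^3}{3T^2}
 \le\frac{\pi^2}{3}\,d(d-1)^2\Big(1+\frac1{\ln c}\Big)^2 .
\]
Finally, $\ln c\ge\tanh(\ln c)=\frac{c^2-1}{c^2+1}$ gives $1+\frac1{\ln c}\le\frac{2c^2}{c^2-1}$, and \eqref{eq:Frob} follows.
\end{proof}

For comparison, we recall the proof in \cite{AS}, which builds on \cite{LNP,GM}. It selects an orthonormal basis in which $\wC_s$ has constant diagonal, introduces auxiliary weights $\lambda_1<\dots<\lambda_d$, and defines the anti-symmetric part through the quotients $\frac{\lambda_j+\lambda_k}{\lambda_j-\lambda_k}$. A Lyapunov equation then yields a modified norm. The weights are tuned to control both the condition number of this norm and a double sum for the Frobenius norm. Here these steps are replaced by \eqref{eq:key} and a bound on the slope of a periodic function. The passage to the PDE in \cite{AS} uses the theorem of \cite{ASS}, which assumes hypoellipticity and is proved by a spectral decomposition of $L_{C,D}$ and an analysis of the evolution on each spectral subspace (\S4--6 there). Lemma \ref{lem:ODE} needs neither.

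\section{An example and a lower bound}\label{sec4}

\subsection{The two-dimensional case}\label{sec4.1}
For $d=2$ the matrix $A$ is a single block, and a rotation by $\pi/4$ transforms it into
\[
 \begin{pmatrix}2&\mu\\-\mu&0\end{pmatrix},\qquad \mu=\sqrt{1+\frac{\pi^2}{4(\ln c)^2}}.
\]
This one-parameter family is analyzed in \cite[\S4.1]{AS}, where the sharp value for a given $c$ is found to be $\mu=\frac{c^2+1}{c^2-1}$. Our value is larger, by a factor that tends to $\pi/2$ as $c\searrow1$. So our drift matrix satisfies \eqref{eq:Frob}, but it is not the smallest possible one.

\subsection{The eigenvalues have to be spread out}\label{sec4.2}
We start with two additions to Lemma \ref{lem:ODE}, known from \cite{GM} and \cite{ASS}, respectively. First, every $(C,D)\in\IK$ has the form \eqref{eq:CD}: Taking the Fourier transform of $\dv\big((CK-D)\nabla f_\infty\big)=0$ gives $D=(CK)_s$. Second, \eqref{eq:PDEODE} is an equality, since $\|h_{\varepsilon Ma}\|_\HH/\|h_{\varepsilon a}\|_\HH\to|Ma|/|a|$ as $\varepsilon\to0$, for $a\ne0$. Moreover,
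\begin{equation}\label{eq:trace}
 \tr\wC=\tr(DK^{-1})\le\lopt\tr D\le\lopt\,d .
\end{equation}
So $\wC$ has an eigenvalue with real part at most $\lopt$, and \eqref{eq:decay} cannot hold with $\lambda>\lopt$. The next result shows that, for generic $K$, every optimal drift has a spectrum of the kind chosen in Step 1.

\begin{proposition}\label{prop:lower}
Let $\lopt$ be a simple eigenvalue of $K^{-1}$, and let $(C,D)\in\IK$ satisfy \eqref{eq:decay} with $\lambda=\lopt$ and some $c>1$. Then the eigenvalues of $C$ are $\lopt(1+i\theta_j)$, $j=1,\dots,d$, with real $\theta_j$ satisfying $|\theta_j-\theta_k|\ge\frac{4c}{c^2-1}$ for $j\ne k$. Consequently,
\[
 \|C\|_\F\ge\lopt\,\frac{2c}{\sqrt3\,(c^2-1)}\,\sqrt{d^3-d}.
\]
\end{proposition}

\begin{proof}
The matrix $B:=\wC/\lopt$ satisfies $\|e^{-Bt}\|\le ce^{-t}$, so its eigenvalues have real part at least 1. By \eqref{eq:trace} they are of the form $1+i\theta_j$, and both inequalities in \eqref{eq:trace} are equalities. Since $\lopt$ is simple, this forces $B_s=D=d\,vv^T$, with $v$ as in Step 3. The decay estimate also excludes non-trivial Jordan blocks.

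Let $u_1,\dots,u_d\in\CC^d$ be a corresponding basis of unit eigenvectors. Evaluating $u_k^*(B+B^T)u_j$ gives
\[
 \big(2+i(\theta_j-\theta_k)\big)\,u_k^*u_j=2d\;\overline{v^Tu_k}\;v^Tu_j .
\]
The case $j=k$ shows $d\,|v^Tu_j|^2=1$. For $j\ne k$ and $\delta:=|\theta_j-\theta_k|$ we then get $\alpha:=|u_k^*u_j|=2/\sqrt{4+\delta^2}$. Linear independence gives $\alpha<1$, hence $\delta>0$. Adjust the phase of $u_k$ so that $u_k^*u_j=\alpha$. At time $t=\pi/\delta$, the matrix $e^te^{-Bt}$ maps $u_j-u_k$ to a unimodular multiple of $u_j+u_k$. Therefore $\frac{1+\alpha}{1-\alpha}\le c^2$, which is equivalent to $\delta\ge\frac{4c}{c^2-1}$.

Now order the $\theta_j$ increasingly. Schur's inequality $\|C\|_\F^2\ge\sum_{z\in\sigma(C)}|z|^2$ and the identity $\sum_{j<k}(k-j)^2=d^2(d^2-1)/12$ yield
\[
 \frac{\|C\|_\F^2}{\lopt^2}\ge\sum_j\theta_j^2\ge\frac1d\sum_{j<k}(\theta_k-\theta_j)^2
 \ge\frac{16c^2}{(c^2-1)^2}\,\frac{d^3-d}{12}. \qedhere
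\]
\end{proof}

\section{Conclusion}\label{sec5}
Theorem \ref{theo:main} follows from the two identities \eqref{eq:key} for one explicit matrix. Its symmetric part puts all of the allowed diffusion into a direction of smallest variance. Its equally spaced eigenvalues make every trajectory of the drift ODE shrink by exactly the optimal factor over each period. A constant $c$ close to 1 corresponds to a short period, and hence to the fast rotation observed in \cite{AS}. The growth $d^{3/2}$ of the drift is the Euclidean length of an arithmetic progression of $d$ frequencies. By Proposition \ref{prop:lower}, this order is sharp for fixed $c$ and bounded $\kappa(K)$, whenever $\lopt$ is simple.

\begin{thebibliography}{99}

\bibitem{AT} Yu.~Arlinskii, E.~Tsekanovskii, \emph{Non-self-adjoint Jacobi matrices with a rank-one imaginary part}, J. Funct. Anal. 241 (2006), 383--438; arXiv:math/0602033.

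\bibitem{ASS} A.~Arnold, C.~Schmeiser, B.~Signorello, \emph{Propagator norm and sharp decay estimates for Fokker-Planck equations with linear drift}, Commun. Math. Sci. 20 (2022), 1047--1080; arXiv:2003.01405.

\bibitem{AS} A.~Arnold, B.~Signorello, \emph{Optimal non-symmetric Fokker-Planck equation for the convergence to a given equilibrium}, Kinet. Relat. Models 15 (2022), 753--773; arXiv:2106.15742.

\bibitem{CG} A.~Chojnowska-Michalik, B.~Goldys, \emph{Nonsymmetric Ornstein-Uhlenbeck semigroup as second quantized operator}, J. Math. Kyoto Univ. 36 (1996), 481--498.

\bibitem{GM} A.~Guillin, P.~Monmarch\'e, \emph{Optimal linear drift for the speed of convergence of an hypoelliptic diffusion}, Electron. Commun. Probab. 21 (2016); corrected version: arXiv:1604.07295.

\bibitem{HHS} C.-R.~Hwang, S.-Y.~Hwang-Ma, S.-J.~Sheu, \emph{Accelerating Gaussian diffusions}, Ann. Appl. Probab. 3 (1993), 897--913.

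\bibitem{LNP} T.~Leli\`evre, F.~Nier, G.~A.~Pavliotis, \emph{Optimal non-reversible linear drift for the convergence to equilibrium of a diffusion}, J. Stat. Phys. 152 (2013), 237--274.

\bibitem{Li} M.~S.~Liv\v sic, \emph{On spectral decomposition of linear nonself-adjoint operators} (Russian), Mat. Sbornik N.S. 34(76) (1954), 145--199.

\bibitem{Pa} K.~R.~Parthasarathy, \emph{An Introduction to Quantum Stochastic Calculus}, Birkh\"auser, Basel, 1992.

\end{thebibliography}

\end{document}
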